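# Central extensions of mapping class groups from skein algebras with nontrivial holonomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** An irreducible module over a stated skein algebra at a root of unity has a holonomy in a complex simple group, and the mapping classes preserving the module act projectively on it. We compute the resulting central extension in every genus and every Lie type, when the boundary holonomy lies in the big cell and each peripheral holonomy is regular or trivial. We do the same for Kauffman bracket skein algebras of closed and punctured surfaces, at irreducible characters with noncentral peripheral holonomies. The case of trivial holonomy is a theorem of Moulai.

## Introduction

Let $G$ be a simply connected complex simple group, $\epsilon$ a root of unity of odd order, and $\Sigma^1_{g,n}$ a surface of genus $g$ with $n$ punctures and one boundary component. The stated skein algebra, or graph algebra, $\mathcal L_{g,n}=\mathcal L^\epsilon_{g,n}(\mathfrak g)$ contains in its center the functions on $\mathrm{Hom}(\pi_1\Sigma^1_{g,n},G)$. Each irreducible module therefore has a *holonomy* $x$. This article determines the anomaly of the projective action of the stabilizer of $x$ on the module.

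Anomalies of this kind were computed by Masbaum and Roberts [MR] for Reshetikhin–Turaev representations, and by Funar and Kashaev [FK] in infinite-dimensional quantum Teichmüller theory. The closest result is due to Moulai [Mou], who treats the graph algebras of finite-dimensional factorizable ribbon Hopf algebras. For the small quantum group, his theorem is the case $x=1$ of our problem. He points out that the case of the unrestricted algebras $\mathcal L_{g,n}$ is open, as is that of Kauffman bracket skein algebras.

For nontrivial holonomy and $G=SL_2$, the projective intertwiners were constructed in [Kor2] and [BWY]. Their phases have been studied in coordinates, for triangulated surfaces in [Ish, GY] and for braids in [MSR]. For general $G$, Ganev, Jordan and Safronov [GJS] found the Azumaya locus of $\mathcal L_{g,0}$ and asked for a description of the associated gerbe. Kinnear [Kin] placed such structures in an invertible field theory. To our knowledge, the cohomology classes below are not identified in these works.

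Moulai evaluates the relators of a presentation. That method does not carry over directly, since Dehn twists are no longer inner and we have no presentations of the stabilizers. We view the anomaly instead as the degree of a bundle of matrix algebras over a closed surface, and we deform this bundle to the trivial holonomy. The deformation may leave the Azumaya locus. We show that extra handles repair this, up to a single obstruction in $\pi_3(G)=\mathbb Z$, and we compute both that integer and its effect.

### Main results and organization of the paper

Write $\mathbf e(a)=\exp(2\pi\sqrt{-1}\,a)$, for $a\in\mathbb C$ or $a\in\mathfrak g$. Let $\epsilon=\mathbf e(r/\ell)$ have order $\ell\geq3$. We assume that $\ell$ is odd, and prime to the order of the center of $G$ and to the coefficients of the highest root.

Fix opposite Borel subgroups $B_\pm$, the torus $T=B_+\cap B_-$ with Lie algebra $\mathfrak h$, and the big cell $G^0=B_+B_-$. Identify $\mathfrak h$ with $\mathfrak h^*$ by the invariant form $(\cdot,\cdot)$ giving short roots square length $2$. Long roots have square length $2d$, and we put $\langle\cdot,\cdot\rangle=d(\cdot,\cdot)$. Choose an **even** integer $j$ with
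$$2rdj\equiv1\pmod\ell .$$
Let $u$ be the small quantum group, $v$ its ribbon element, $\lambda$ a nonzero left integral, and $\rho$ the half-sum of the positive roots. Set
$$\kappa=\bigl(\lambda(v^{-1})/\lambda(v)\bigr)^2,\qquad \theta_{\rm St}=\epsilon^{(\ell^2-1)(\rho,\rho)}.$$
The second number is the value of $v^{-1}$ on the Steinberg module.

Let $V$ be an irreducible $\mathcal L_{g,n}$-module with holonomy $x$. Let $\partial$ be the boundary loop and $m_i$ the loop around the $i$-th puncture. We attach a scalar $\theta_i$ to this puncture in two cases.

* If $x(m_i)=1$, the puncture is colored by a simple $u$-module $L_i$, and $\theta_i$ is the value of $v^{-1}$ on $L_i$.
* If $x(m_i)$ is regular, not necessarily semisimple, the quantum traces along $m_i$ act on $V$ by the values of the corresponding characters at some $t_i\in T$. Choose $\xi_i\in\mathfrak h$ with $t_i=\mathbf e(\xi_i/\ell)$, and put
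$$\theta_i=\theta_{\rm St}\;\mathbf e\!\left(\frac{j\,\langle\xi_i,\xi_i\rangle}{2\ell}\right).$$

Let $\sigma$ be one fourth of the signature class and $e_i$ the Euler classes, normalized as in Section 1.

**Theorem 1.** *Let $g,n\geq0$. Let $V$ be an irreducible $\mathcal L_{g,n}$-module with holonomy $x$, where $x(\partial)\in G^0$ and each $x(m_i)$ is regular or trivial. The stabilizer $\Gamma_x\subset\Gamma^1_{g,n}$ acts projectively on $V$, with class*
$$\alpha_V=\kappa^{\sigma}\,\theta_1^{e_1}\cdots\theta_n^{e_n}\ \in H^2(\Gamma_x,\mathbb C^\times).$$
*Equivalently, this action lifts to a linear action of the central extension of $\Gamma_x$ by $\mathbb Z^{n+1}$ of class $(\sigma,e_1,\dots,e_n)$, in which the central generators act by $\kappa,\theta_1,\dots,\theta_n$.*

In particular, for $n=0$ a single extension with a single central character linearizes the actions at all points of the Azumaya locus.

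Now take $G=SL_2$ and $A=-\epsilon^{(\ell+1)/2}$, which is an arbitrary primitive $2\ell$-th root of unity. An irreducible module over the Kauffman bracket skein algebra $\mathcal S_A(\Sigma_{g,n})$ has a *classical shadow* $[x]$ [BW]: for each simple closed curve $\gamma$, the Chebyshev polynomial $T_\ell(\gamma)$ acts by $-\mathrm{tr}\,x(\gamma)$.

**Theorem 2.** *Let $2g-2+n>0$. Let $W$ be an irreducible $\mathcal S_A(\Sigma_{g,n})$-module whose shadow $[x]$ is irreducible, with $x(m_i)\neq\pm1$ for all $i$. Write the value of the $i$-th peripheral curve on $W$ as $-2\cos(2\pi s_i/\ell)$, with $s_i\in\mathbb C$. The projective action on $W$ of the stabilizer of $[x]$ in $\Gamma_{g,n}$ has class*
$$\alpha_W=\kappa^\sigma\prod_{i=1}^n\Bigl(-A^{-1}\,\mathbf e(js_i^2/\ell)\Bigr)^{e_i}.$$

**Remark 3.** Both theorems give a trivial class in genus $0$ and $1$. They determine the extension, and hence the linear lift up to a character of the stabilizer, but they do not select one lift. Peripheral holonomies that are neither regular nor trivial, and even values of $\ell$, are not treated.

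Section 1 fixes the cohomological conventions. Section 2 constructs the bundles of matrix algebras and the projective representations. Section 3 deforms them to the trivial holonomy. Section 4 proves both theorems from a formula for arbitrary families (Theorem 4.2).

## 1. Cohomology of mapping class groups and bundles of matrix algebras

We write $\Gamma^s_{g,n}$ for the mapping class group fixing each puncture, with the conventions of [Mou]. Thus $\partial=\prod_k(b_ka_k^{-1}b_k^{-1}a_k)\,m_1\cdots m_n$, and on a handle $\tau_a(b)=ba$ and $\tau_b(a)=b^{-1}a$. On $\Sigma^1_1$, these formulas show that the boundary twist $(\tau_a\tau_b)^6$ sends a loop $\gamma$ to $\partial^{-1}\gamma\partial$. Accordingly, if the $i$-th puncture is replaced by a boundary circle, the twist $\tau_i$ along that circle sends the standard arc $\gamma_i$ leading to it to $m_i^{-1}\gamma_i$.

For any group $\Delta$ we have $H^2(\Delta,\mathbb C^\times)=\mathrm{Hom}(H_2(\Delta),\mathbb C^\times)$. A class $z\in H_2(\Delta)$ is represented by a morphism $\varrho:\pi_1B\to\Delta$, where $B$ is a closed connected oriented surface. Write $B=B'\cup D$ with $D$ a disk, and let $\delta$ be the oriented boundary loop of $B'$. The value on $z$ of a central extension of $\Delta$ is $\hat\varrho(\delta)$, for any lift $\hat\varrho$ of $\varrho$ on the free group $\pi_1B'$.

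The Euler class $e_i$ is the class of the extension by $\langle\tau_i\rangle$. For $g\geq4$, let $\sigma$ be the pullback from $\Gamma_g$ of the class of the extension in which the braid and lantern relations hold and the 3-chain relator is the central generator. For smaller $g$, we define $\sigma$ on $\Gamma^1_{g,n}$ by adding handles.

On $H_2$, the class $\sigma$ equals one fourth of the signature, up to a universal sign [Mou, §1 and §4.2]. This defines it on $H_2(\Gamma_{g,n})$ for every $g$. Adding handles and capping the boundary preserve the values of $\sigma$ and $e_i$. For $g\le1$ these values vanish, because they factor through $H_2$ of $SL_2(\mathbb Z)$ or of the trivial group.

A bundle $\mathcal A$ of algebras over $B$ with fiber $M_N(\mathbb C)$ is of the form $\mathrm{End}(\mathcal V)$, where $\mathcal V$ is unique up to a line bundle. Set
$$\mathrm{ob}(\mathcal A)=\mathbf e(\deg\mathcal V/N).$$
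This $N$-th root of unity is a homotopy invariant, and it is multiplicative under tensor products.

**Lemma 1.1.** *If $\mathcal A$ is flat, with monodromy $\varrho:\pi_1B\to PGL_N$, then $\mathrm{ob}(\mathcal A)$ is the value of the extension $GL_N\to PGL_N$ on $\varrho$.*

*Proof.* Take $\hat\varrho$ with values in $SL_N$, and write $\hat\varrho(\delta)=\mathbf e(a/N)$ with $a\in\mathbb Z$. Parametrize $\partial B'$ by $s\in[0,1]$. A parallel frame of the associated flat vector bundle becomes single-valued along $\partial B'$ after multiplication by $\mathbf e(as/N)$. Use this frame to extend the bundle over $D$. The parallel section of the determinant winds $a$ times along $\partial D=-\partial B'$, so the degree is $a$. ∎

## 2. The graph algebras at roots of unity and their representations

### 2.1. Known results

Let $U$ be the simply connected De Concini–Kac algebra at $\epsilon$, and $\mathcal O_\epsilon$ the quantum function algebra. Write $R=r_a\otimes r^a$ for the $R$-matrix, with summation understood and $r_a$ in the positive Borel part. We use the following facts.

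**(A) Structure** [BFR2, Thm. 1.1, 1.2 and 1.4]. The algebra $\mathcal L_{g,n}=\mathcal L_{1,0}^{\tilde\otimes g}\,\tilde\otimes\,\mathcal L_{0,1}^{\tilde\otimes n}$ is an $\mathcal O_\epsilon$-comodule algebra, and hence a right $U$-module algebra. In a braided product $\mathcal B\,\tilde\otimes\,\mathcal C$ one has $cb=(b\cdot r_a)(c\cdot r^a)$.

It is a domain, free of rank $\ell^{(2g+n)\dim G}$ over the central subalgebra $Z_0=\mathcal O(G^{2g+n})$. Its fiber at $x=1$ is $\mathcal L_{g,n}(u)$. Its PI degree is $\ell^{g\dim G+n\dim G/B_+}$.

The center is generated by $Z_0$ and the peripheral quantum traces, and $U$ acts trivially on it. Its maximal ideals are the tuples $(x,t_1,\dots,t_n)$, where $t_i\in T$ is taken modulo the Weyl group and $t_i^\ell$ is conjugate to the semisimple part of $x(m_i)$.

**(B) The mapping class group action** [BFR1, Thm. 6.5], [Fai, §5]. Each simple based loop $\gamma$ gives a map $\mathfrak i_\gamma:\mathcal L_{0,1}\to\mathcal L_{g,n}$. The group $\Gamma^1_{g,n}$ acts by comodule algebra automorphisms, with $\tilde f\circ\mathfrak i_\gamma=\mathfrak i_{f(\gamma)}$, and it fixes the peripheral quantum traces.

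The formulas for $\mathfrak i_\gamma$ preserve the integral forms, so this action specializes from generic parameter to $\epsilon$. The $R$-matrix and the ribbon element are trivial on Frobenius pullbacks. Hence the induced action on holonomies is $f\cdot x=x\circ f^{-1}$. At $x=1$ we recover the action of [Mou].

**(C) The moment map** [DKP1, DL, BFR2]. The algebra $U$ is free of rank $\ell^{\dim G}$ over a central Hopf subalgebra $Z_0(U)=\mathcal O(G^*)$, which acts trivially on comodules. The three maps
$$\varphi\mapsto(\varphi\otimes\mathrm{id})(R),\qquad \varphi\mapsto(\mathrm{id}\otimes\varphi)(R),\qquad \Phi_{0,1}:\varphi\mapsto(\varphi\otimes\mathrm{id})(RR_{21})$$
send $\mathcal O_\epsilon$ to $U$ and $\mathcal O(G)$ to $Z_0(U)$. Up to inversion, the first two induce the projections of $G^*$ onto $B_\pm$. The third induces a covering $G^*\to G^0$, whose group is the 2-torsion of $T$.

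The map $\Phi_{0,1}:\mathcal L_{0,1}\to U$ is an equivariant algebra morphism. It sends the diagonal matrix coefficient of a lowest weight vector of weight $-\beta$ to $K_{-2\beta}$. So if $\chi\in G^*$ lies over $c$, and $[c]_0\in T$ is the diagonal Gauss factor of $c$, then
$$\chi(K_{2\beta}^\ell)=[c]_0^{\,\beta}.\tag{1}$$
Finally, $\mathsf m=\mathfrak i_\partial\Phi_{0,1}^{-1}$ satisfies $\mathsf m(h)a=(a\cdot S^{-1}h_{(2)})\,\mathsf m(h_{(1)})$ for $h$ in the image of $\Phi_{0,1}$.

**(D) Azumaya points.** The fiber of $\mathcal L_{1,0}$ at $x$ is a matrix algebra when $x(\partial)\in G^0$ [GJS, Thm. 1.1]. These fibers are the same for the adjoint and simply connected groups, since $\ell$ is prime to the order of the center.

The fiber of $U$ at a maximal ideal of its center is a matrix algebra whenever it has a simple module of the maximal dimension $\ell^{\dim G/B_+}$. This holds over every regular element of $G^0$ [DKP2]. It also holds at $(c,t)=(1,1)$, the central character of the Steinberg module.

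**(E) Trivial holonomy** [Mou, §3.1 and §4]. For $g\geq4$, the group $\Gamma^1_{g,n}$ acts on $\mathcal L_{g,n}(u)$ by inner automorphisms. On the irreducible module with colors $L_1,\dots,L_n$, the class of the projective action is $\kappa^\sigma\prod_i\theta_i^{e_i}$, where $\theta_i=v^{-1}|_{L_i}$.

Taking $n=0$ and determinants in (E), we see that $\kappa$ has odd order.

### 2.2. A parameter space

Number the punctures so that the first $p$ have regular holonomy and the others trivial holonomy. Let $M$ be the variety of tuples $(x,h_1,\dots,h_p)$, where $x$ is a holonomy with $x(m_i)=1$ for $i>p$, and $h_i\in G$ is the holonomy along the arc $\gamma_i$. Put
$$\mu=x(\partial),\qquad c_i=x(m_i),\qquad q_i=h_i^{-1}c_ih_i .$$
The group $G$ acts on $M$ by $(kxk^{-1},kh_i)$, and $G^p$ acts by $h_i\mapsto h_ik_i^{-1}$.

Write $\Gamma=\Gamma^1_{g,n}$, and let $\hat\Gamma$ be its extension by $\tau_1,\dots,\tau_p$. This group acts on $M$, commutes with $G\times G^p$, and fixes $\mu$ and the $q_i$. By Section 1,
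$$\tau_i:\ h_i\longmapsto c_ih_i=h_iq_i.\tag{2}$$
Define
$$\mathcal P=\{(x,h,\xi)\in M\times\mathfrak h^p\ :\ q_i\in B_+,\ [q_i]_0=\mathbf e(\xi_i)\},\qquad \widetilde M=\mathcal P/B_+^p.$$
Then $\widetilde M$ is a connected complex manifold, and $\Gamma$ acts on it by (2).

Let $Y\subset\widetilde M$ be the subset where, for each $i\leq p$, either $c_i$ is regular or $(c_i,\xi_i)=(1,0)$. Put $Y^0=Y\cap\mu^{-1}(G^0)$. The set $Y^0$ is connected, because it contains the complement of a proper analytic subset of $\widetilde M$. When $c_i$ is regular, the flag $h_iB_+$ is determined by $c_i$ and $\xi_i$.

For $y\in Y$, let $\mathcal L_y$ be the fiber of $\mathcal L_{g,p}$ at the central character $(x,t_i=\mathbf e(\xi_i/\ell))$. Given simple $u$-modules $L_{p+1},\dots,L_n$, set
$$\mathcal A_y=\mathcal L_y\,\tilde\otimes\,\mathrm{End}(L_{p+1})\,\tilde\otimes\cdots\tilde\otimes\,\mathrm{End}(L_n).$$
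This is a quotient of $\mathcal L_{g,n}$. Each $\mathrm{End}(L_i)$ is a quotient comodule algebra of $\mathcal L_{0,1}$, since $L_i$ extends to Lusztig's divided power algebra.

### 2.3. Splitting braided products

**Lemma 2.1.** *If $\chi\in G^*$ lies over $c$, then $\Phi_{0,1}$ induces an isomorphism $(\mathcal L_{0,1})_c\to U_\chi$ between the fibers. If moreover $c=\mu(y)$, then $\mathfrak i_\partial$ induces an algebra morphism $\mu_\chi:U\to U_\chi\to\mathcal A_y$ with*
$$a\cdot h=\mu_\chi(Sh_{(1)})\,a\,\mu_\chi(h_{(2)})\qquad(h\in U,\ a\in\mathcal A_y).\tag{3}$$

*Proof.* The image in $U_\chi$ contains $K_{-2\beta}$ for dominant $\beta$. As $\ell$ is odd and $K_\beta^\ell$ is a nonzero scalar, it contains every $K_\beta$. It is stable under the adjoint action, so it also contains the generators $E_i,F_i$. The map is thus onto, and the two dimensions agree.

Both sides of the moment map identity in (C) vanish for $h\in\ker(U\to U_\chi)$, because $Z_0(U)$ is a Hopf subalgebra acting trivially. So that identity holds for all $h\in U$, and it is then equivalent to (3). ∎

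The next lemma is Alekseev's decoupling argument [Ale]. We need it on both sides.

**Lemma 2.2.** *Let $\mathcal B,\mathcal C$ be comodule algebras, and $\bar{\mathcal B},\bar{\mathcal C}$ finite-dimensional quotients by $U$-stable ideals.*

1. *If (3) holds in $\bar{\mathcal C}$, then $\iota(b)=(b\cdot r_a)\,\mu_\chi(Sr^a)$ induces an algebra isomorphism $\mathcal B\otimes\bar{\mathcal C}\cong\mathcal B\,\tilde\otimes\,\bar{\mathcal C}$.*
2. *If (3) holds in $\bar{\mathcal B}$, then $\iota'(c)=\mu_\chi(r_a)\,(c\cdot r^a)$ induces an algebra isomorphism $\bar{\mathcal B}\otimes\mathcal C\cong\bar{\mathcal B}\,\tilde\otimes\,\mathcal C$.*

*Proof.* The formulas make sense by (C). In the first case, (3) and $(\mathrm{id}\otimes\Delta)R=R_{13}R_{12}$ give $cb=\iota(b\cdot r_a)\,c\,\mu_\chi(r^a)$. Since $r_er_a\otimes r^aS(r^e)=1\otimes1$, it follows that $c\,\iota(b)=\iota(b)\,c$. This commutation and $(\Delta\otimes\mathrm{id})R=R_{13}R_{23}$ give $\iota(b)\iota(b')=\iota(bb')$.

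The formula $b=\iota(b\cdot r_a)\mu_\chi(r^a)$ shows that $b\otimes c\mapsto\iota(b)c$ is surjective on $\mathcal B'\otimes\bar{\mathcal C}$, for each finite-dimensional subcomodule $\mathcal B'$. It is therefore bijective.

The second case follows in the same way from $cb=\mu_\chi(Sr_a)\,b\,\iota'(c\cdot r^a)$ and $r_eS(r_a)\otimes r^er^a=1\otimes1$. ∎

The maps $\iota,\iota'$ fix quantum traces. By (C), they act on $Z_0$ as conjugation by an element $k$ of $B_+$ or $B_-$, and $\chi\mapsto k$ is a surjective morphism onto that subgroup. For a concatenation $(y,y')$ of two blocks of handles and punctures, we obtain
$$\mathcal A_{(y,y')}\cong\mathcal A_{k\cdot y}\otimes\mathcal A_{y'}\quad\text{if }\mu(y')\in G^0,\tag{4}$$
$$\mathcal A_{(y,y')}\cong\mathcal A_{y}\otimes\mathcal A_{k\cdot y'}\quad\text{if }\mu(y)\in G^0.\tag{5}$$
These isomorphisms are continuous in $(y,y',\chi)$. When the relevant boundary holonomy is $1$, we take $\chi$ to be the counit, so that $k=1$.

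Mapping classes of the second block fix its map $\mathfrak i_\partial$, and hence fix $\iota$. So (4) is equivariant for these mapping classes, acting trivially on the first factor.

### 2.4. The projective representations

**Proposition 2.3.** *The algebras $\mathcal A_y$ form a $\Gamma$-equivariant bundle of matrix algebras over $Y^0$. Every module $V$ as in Theorem 1 is the simple module of some $\mathcal A_y$, with $y$ fixed by $\Gamma_x$.*

*Proof.* For any $c\in G$, we have $kck^{-1}\in G^0$ for generic $k\in B_-$. Indeed, the closure of $B_-cB_-$ contains $1$, and $G^0$ is open and stable under right multiplication by $B_-$. The same holds for $B_+$.

Suppose first that $p=n$. Let $y\in Y^0$, and let $y_1,\dots,y_{g+n}$ be its individual handles and punctures. Prepend a handle $w\in G^2$. We ask that each partial product $\mu(w)\mu(y_1)\cdots\mu(y_{i-1})$ lie in $G^0$, and have a lift to $G^*$ whose element $k_i$ satisfies $\mu(k_i\cdot y_i)\in G^0$. Each condition holds on a dense open set of values of $\mu(w)$. The commutator map is dominant, so some $w$ satisfies all of them.

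By (5), (D) and Lemma 2.1, $\mathcal A_{(w,y)}$ is then a matrix algebra. By (4), $\mathcal A_y$ is a tensor factor of it, and so is a matrix algebra too. Its size is the PI degree. Hence $Y^0$ maps into the Azumaya locus, over which the algebra is locally free.

For general $p$, Lemma 2.2(2) identifies $\mathcal L_y\,\tilde\otimes\,u^{\tilde\otimes(n-p)}$ with $\mathcal L_y\otimes u^{\otimes(n-p)}$. Its simple quotients are therefore the algebras $\mathcal A_y$, one for each coloring. For a fixed coloring they again form a bundle.

A mapping class $f$ sends the quotient at $y$ with colors $L$ to the quotient at $fy$ with some colors $L'$. Each possible $L'$ occurs on a closed subset of $Y^0$, so $L'$ is independent of $y$. Adding trivial handles does not change $L'$. By (E) at $x=1$, we get $L'=L$.

Finally, the holonomy of $V$ and the chosen $\xi_i$ determine the flags. They give a point $y$ fixed by $\Gamma_x$. ∎

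The action of $\Gamma_x$ on $\mathcal A_y=\mathrm{End}(V)$ is the projective representation of Theorem 1.

## 3. Deformation to the trivial holonomy

A *family* consists of a morphism $\varrho:\pi_1B\to\Gamma$ and a $\varrho$-equivariant map $y:\widetilde B\to Y$ from the universal cover. We write $\sigma$ and $e_i$ also for the values of these classes on $\varrho$. Homotopies of families keep $\varrho$ fixed, and all maps are taken piecewise smooth.

A family is *balanced* if $\mu\circ y=1$. It then defines a bundle of matrix algebras on $B$, whose invariant we denote by $\mathrm{ob}(y)$. If $w:B\to G^{2h}$ is a balanced family of handles with trivial monodromy, then (4) gives
$$\mathrm{ob}(w,y)=\mathrm{ob}(w)\,\mathrm{ob}(y).\tag{6}$$

Put $\vartheta=(k^{-1}dk+dk\,k^{-1})/4\pi\sqrt{-1}$ on $G$. For $\nu\in\mathfrak g$, let $X_\nu$ and $X^i_\nu$ be the vector fields on $M$ generated by $\mathbf e(s\nu)$, acting through $G$ and through the $i$-th factor of $G^p$.

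We use the quasi-Hamiltonian form of Alekseev, Malkin and Meinrenken [AMM, §§6 and 9], extended from the compact group by complexification. It is an algebraic 2-form $\omega$ on $M$, invariant under $\hat\Gamma\times G\times G^p$, with
$$d\omega=\mu^*\eta-\sum_iq_i^*\eta,\qquad \omega(X_\nu,\cdot)=-\mu^*\langle\vartheta,\nu\rangle,\qquad \omega(X^i_\nu,\cdot)=q_i^*\langle\vartheta,\nu\rangle.\tag{7}$$
Here $\eta$ is a bi-invariant form representing a generator of $H^3(G,\mathbb Z)$, since short coroots have square length $2$ for $\langle\cdot,\cdot\rangle$. Under concatenation of two blocks the forms add, up to a 2-form pulled back by the two boundary holonomies.

The form $\eta$ vanishes on $B_+$, so $d\omega=\mu^*\eta$ on $\mathcal P$. Let $\hat y$ be a map to $\mathcal P$ and $k$ a map to $B_+^p$, with $[k_i]_0=\mathbf e(\phi_i)$. The last identity in (7) gives
$$(k\cdot\hat y)^*\omega=\hat y^*\omega+\sum_i\langle d\phi_i\wedge d\xi_i\rangle.\tag{8}$$

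Consider a family on which the $\xi_i$ are constant. By (8), $\omega$ defines a 2-form $\Omega$ on $B$. Lift $\varrho$ to $\hat\Gamma$ over $B'$. Since $B_+$ is connected, $y$ lifts to an equivariant map $\hat y'$ to $\mathcal P$ over $B'$, and to a map $\hat y_D$ over $D$. Along $\partial B'$, write $\hat y'(s)=k(s)\cdot\hat y_D(s)$ with $[k_i(s)]_0=\mathbf e(\phi_i(s))$, and set
$$\Lambda_i=\phi_i(1)-\phi_i(0)\in\mathfrak h .$$
If $y$ is constant, then $\Omega=0$ and $\Lambda_i=0$. Indeed, both lifts then stay in one $B_+^p$-orbit. So $d\phi_i$ is the difference of two closed forms, which extend over $B'$ and over $D$ respectively.

Let $I=[0,1]$. The *degree* of a homotopy $(y_t)$ between balanced families is the integer $\int_{I\times B}\mu^*\eta$. The following formula is an analogue of the Chern–Weil formula for singular connections in [KM].

**Proposition 3.1.** *Let $y_1$ be a balanced family on which $\xi_i$ is constant and $c_i$ is regular, for all $i\le p$. There is a homotopy in $Y$ to $y_1$ from a family $y_0$ with $x=1$ and $\xi=0$, whose degree is*
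$$\int_B\Omega+\sum_{i\le p}\langle\Lambda_i,\xi_i\rangle+\frac12\sum_{i\le p}e_i\langle\xi_i,\xi_i\rangle.\tag{9}$$

*Proof.* Choose paths from $\xi_i$ to $0$ whose interior points have regular image under $\mathbf e$. The projection $\widetilde M\to\mathfrak h^p$ is a $\Gamma$-invariant fiber bundle. By homotopy lifting, we can carry the family along the first half of these paths.

Let $\widetilde M_T$ be the quotient by $T^p$ of the locus $\{q_i=\mathbf e(\xi_i)\}$ in $\mathcal P$. It is also a fiber bundle over $\mathfrak h^p$. The equivariant map $\widetilde M_T\to\widetilde M$ is an isomorphism where the $\mathbf e(\xi_i)$ are regular. Carry the family along the second half inside $\widetilde M_T$. It ends in the locus $\{c_i=1,\ \xi_i=0\}$.

This locus fibers equivariantly over $G^{2g}$. As $G$ is 2-connected, the resulting section of the $G^{2g}$-bundle over $B$ is homotopic to the trivial section. Lift this last homotopy. The whole deformation stays in $Y$, and we reverse it to obtain $(y_t)$.

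Choose lifts $\hat y'$ and $\hat y_D$ over $I\times B'$ and $I\times D$. They define functions $\Lambda_i(t)$. The lifted monodromy along $\partial B'$ is $\prod_i\tau_i^{e_i}$. By (2), $\Lambda_i(t)+e_i\xi_i(t)$ therefore lies in the coroot lattice, and so is constant:
$$\Lambda_i(t)=\Lambda_i+e_i\bigl(\xi_i-\xi_i(t)\bigr).$$
At $t=0$ the lifts lie in the $G^p$-orbit $\{x=1\}$, where $\omega$ vanishes by (7). Stokes' formula and (8) give
$$\int_{I\times B}\mu^*\eta=\int_B\Omega-\int_{I\times\partial B'}(\hat y'^*\omega-\hat y_D^*\omega)=\int_B\Omega+\sum_i\int_0^1\langle\Lambda_i(t),\dot\xi_i(t)\rangle\,dt.$$
Substituting the expression for $\Lambda_i(t)$ gives (9). ∎

## 4. Computation of the central extensions

### 4.1. The effect of a homotopy

**Proposition 4.1.** *If $(y_t)$ is a homotopy in $Y$ of degree $m$ between balanced families, then*
$$\mathrm{ob}(y_1)=\mathbf e(jm/\ell)\,\mathrm{ob}(y_0).$$

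*Proof.* **Step 1: lifting to handles.** Let $F:K\to G$ be a map from a compact space, homotopic to the constant $1$ relative to a subset $K_0$. We claim that $F=\mu\circ w$ for some $h$ and some $w:K\to G^{2h}$ that is constant on $K_0$.

The commutator map is a submersion at a generic pair, and the inverse of a commutator is a commutator. Hence $\mu:G^4\to G$ has a smooth section over a neighborhood of $1$. Subdividing the homotopy writes $F$ as a product of maps with values in that neighborhood, each equal to $1$ on $K_0$. Apply the section to each factor and concatenate.

**Step 2: a universal constant.** Take a map $(I\times S^2,\partial)\to(G,1)$ of degree one. It is null-homotopic relative to $\{0\}\times S^2$. Step 1 lifts it to a homotopy $(w_t)$, with $w_0$ constant and both ends balanced. Put $\zeta=\mathrm{ob}(w_1)$. The order of $\zeta$ divides a power of $\ell$.

Choose $\psi:B\to S^2$ of degree $-m$. The concatenation $(w_t\circ\psi,y_t)$ has degree zero. Since $G$ is 2-connected and $\pi_3(G)=\mathbb Z$, its boundary holonomy is null-homotopic relative to both ends. Step 1 lifts the inverse of this holonomy to a map $w'$ that is constant on both ends.

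The families $(w'_t,w_t\circ\psi,y_t)$ are now balanced for every $t$, so they all have the same invariant. By (6),
$$\mathrm{ob}(y_0)=\zeta^{-m}\,\mathrm{ob}(y_1).$$

**Step 3: the value of $\zeta$.** Let $\nu$ be a short coroot, so that $\langle\nu,\nu\rangle=2$. Step 1 gives loops of handles $w^\pm(t)$ with $\mu(w^\pm(t))=\mathbf e(\pm2t\nu)$. On the torus oriented by $ds\wedge dt$, consider the balanced family
$$y(s,t)=\bigl(w^-(t),\ \mathbf e(s\nu)\cdot w^+(t)\bigr),$$
with trivial monodromy. It is homotopic to the trivial family, by a homotopy of degree $\int y^*\omega$. The first block and the two boundary holonomies depend only on $t$. So (7) shows that this degree is $-\langle\nu,2\nu\rangle=-4$, and $\mathrm{ob}(y)=\zeta^{-4}$.

We now compute $\mathrm{ob}(y)$ directly. The loop $\mathbf e(2t\nu)$ is a square in $\pi_1G^0$, so it lifts to a loop $\chi(t)$ in $G^*$. In (4) the first factor is pulled back from a circle, and only the second contributes.

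The weight grading gives a right action of $T$ on the graph algebra, with $(F\cdot k)(x)=F(k^\ell xk^{-\ell})$ for $F\in Z_0$. Therefore $a\mapsto a\cdot\mathbf e(s\nu/\ell)$ identifies the fiber at $\mathbf e(s\nu)\cdot w^+(t)$ with the fiber at $w^+(t)$.

Put $\beta=jd\nu$, which lies in the root lattice. The congruence $2rdj\equiv1$ says that $\mathbf e(\nu/\ell)$ acts as $K_{2\beta}$. By (3), the identification at $s=1$ is
$$a\longmapsto \mathsf K(t)^{-1}a\,\mathsf K(t),\qquad \mathsf K(t)=\mu_{\chi(t)}(K_{2\beta}).$$
Let $V_t$ be a bundle of simple modules, of rank $N$, along $w^+$. The second factor is then $\mathrm{End}(\mathcal V)$, where $\mathcal V$ is obtained by gluing $V_t$ at $s=1$ to $V_t$ at $s=0$ by $\mathsf K(t)$.

By (1), $\mathsf K(t)^\ell=\mathbf e(4jt)$, so $\det\mathsf K$ has winding number $4jN/\ell$. Sections of $\det\mathcal V$ satisfy $f(1,t)=\det\mathsf K(t)^{-1}f(0,t)$. Counting their zeros in the square gives $\deg\mathcal V=-4jN/\ell$.

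Thus $\zeta^{-4}=\mathbf e(-4j/\ell)$. Both $\zeta$ and $\mathbf e(j/\ell)$ have odd order, so they are equal. ∎

### 4.2. Stated skein algebras

**Theorem 4.2.** *Let $y$ be a balanced family as in Proposition 3.1. Then (9) is an integer, and*
$$\mathrm{ob}(y)=\kappa^\sigma\prod_{i=1}^n\theta_i^{e_i}\cdot\mathbf e\Bigl(\frac j\ell\Bigl(\int_B\Omega+\sum_{i\le p}\langle\Lambda_i,\xi_i\rangle\Bigr)\Bigr).$$

*Proof.* The algebra $\mathcal A_y$ does not depend on the flags. So the family $y_0$ of Proposition 3.1 gives the flat bundle at the trivial holonomy, with the Steinberg color at the first $p$ punctures. By (6), we may add trivial handles until $g\geq4$. Then (E) and Lemma 1.1 give
$$\mathrm{ob}(y_0)=\kappa^\sigma\prod_{i\le p}\theta_{\rm St}^{e_i}\prod_{i>p}\theta_i^{e_i}.$$
Apply Proposition 4.1 with the degree (9). ∎

For $n=0$ and trivial monodromy, this identifies the topological class of the Azumaya algebra $\mathcal L_{g,0}$ on $\mu^{-1}(1)$. It is $j$ times the Atiyah–Bott class, modulo $\ell$.

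*Proof of Theorem 1.* Let $y$ be given by Proposition 2.3. Choose handles $w$ with $\mu(w)=\mu(y)^{-1}$. By the equivariance of (4), the actions of $\Gamma_x$ on $\mathcal A_y$ and on $\mathcal A_{(w,y)}$ have the same class.

For any $\varrho:\pi_1B\to\Gamma_x$, the constant map $(w,y)$ is a balanced family with $\Omega=0$ and $\Lambda_i=0$. Theorem 4.2 and Lemma 1.1 give the stated value of $\alpha_V$ on $\varrho$. ∎

### 4.3. Kauffman bracket skein algebras

Let $G=SL_2$ and $p=n$, and let $\xi_i$ be $s_i$ times the coroot. Then $\theta_i=-A^{-1}\mathbf e(js_i^2/\ell)$.

Let $\mathcal R\subset Y^0$ be the set of points with these $\xi_i$, with $\mu=1$, with $x$ irreducible, and with all $c_i\ne\pm1$. It is a smooth variety. It is also a principal $PSL_2$-bundle over a smooth open subset $\mathcal X$ of the character variety $\overline{\mathcal X}$ with fixed peripheral traces. We need three more facts.

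**(F)** The fibers of $\mathcal S_A(\Sigma_{g,n})$ over $\mathcal X$, with the given peripheral values, are matrix algebras of size $\ell^{3g-3+n}$ [FKL, Thm. 4 and 5]. They form a $\Gamma_{g,n}$-equivariant bundle $\mathcal S$.

**(G)** For $g\geq2$, the variety $\mathcal X$ is connected and its invertible regular functions are constant. Indeed, $\overline{\mathcal X}$ is irreducible and normal, of dimension $6g-6+2n$ [Wha, BS]. Reducible characters form a subset of dimension at most $2g$, and a central peripheral holonomy lowers the dimension by two. So invertible functions on $\mathcal X$ extend to units on $\overline{\mathcal X}$. These are scalars, because leading terms in the multicurve basis multiply and the empty multicurve is the least basis element [FKL, Thm. 3].

**(H)** Sending a simple closed curve $\gamma$ to $-\mathfrak i_\gamma(\mathrm{qtr})$, where $\mathrm{qtr}$ is the fundamental quantum trace, identifies $\mathcal S_A(\Sigma^1_{g,n})$ equivariantly with the algebra $\mathcal L^{\rm inv}_{g,n}$ of coinvariants [Kor1, Thm. 1.3]. The sign is the usual one between the Kauffman bracket and the standard ribbon structure. We use the stacking convention for which this map is an algebra morphism. By (A), it sends $T_\ell(\gamma)$ to the function $-\mathrm{tr}\,x(\gamma)$.

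The next lemma uses Hamiltonian reduction of matrix algebras, in the spirit of [GJS].

**Lemma 4.3.** *There is a $\Gamma$-equivariant algebraic vector bundle $\mathcal E$ of positive rank on $\mathcal R$ such that every family $y$ in $\mathcal R$ satisfies*
$$\mathrm{ob}(y^*\mathcal S)=\mathrm{ob}(y)\;\mathbf e\bigl(\deg y^*\mathcal E/\operatorname{rk}\mathcal E\bigr).$$

*Proof.* Let $y\in\mathcal R$ and write $\mathcal A_y=\mathrm{End}(V_y)$. The algebra $u$ acts on $V_y$ through the moment map. We first show that $V_y$ is projective over $u$.

Since $x$ is irreducible, $\mu$ is a submersion at $y$, even with the peripheral conjugacy classes fixed. Choose a formal slice mapping isomorphically onto the formal neighborhood of $1\in G$. Along this slice, $V_y$ deforms to a free module $\hat V$ over the slice. The isomorphism of Lemma 2.1 extends to completions by Nakayama's lemma, so $\hat V$ is a $U$-module that is flat over $Z_0(U)$.

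The algebra $U$ has finite global dimension [BG]. Reducing a finite projective resolution of $\hat V$ shows that $V_y$ has finite projective dimension over $u$. As $u$ is self-injective, $V_y$ is projective and injective.

It follows that $\mathcal A_y$ is projective for the adjoint action. Thus taking $u$-invariants commutes with passing to this fiber, and $\mathrm{End}_u(V_y)$ is the fiber of $\mathcal L_{g,n}^u$ at $y$.

Through the Frobenius map, $\mathcal L_{g,n}^u$ is a $G$-equivariant $Z_0$-module, with invariants $\mathcal L_{g,n}^{\rm inv}$. The element $-1$ acts trivially, because all weights lie in the root lattice and $\ell$ is odd. This module therefore descends along the principal $PSL_2$-bundle of irreducible holonomies. By (H), $\mathrm{End}_u(V_y)$ is the fiber of $\mathcal S_A(\Sigma^1_{g,n})$ at $[x]$ and the given peripheral values. Capping the boundary makes $\mathcal S_{[x]}$ a simple quotient of it.

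Since $V_y$ is injective, the simple modules of $\mathrm{End}_u(V_y)$ are the nonzero spaces $\mathrm{Hom}_u(L,V_y)$ with $L$ simple. Their dimensions are locally constant, because projective modules are rigid. Exactly one of them factors through $\mathcal S_A(\Sigma_{g,n})$. This is a closed condition, so the corresponding $L$ is locally constant. It is also $\Gamma$-invariant.

Put $\mathcal E=\mathrm{Hom}_u(L,\mathcal A)$, with $u$ acting by left multiplication. On a family, write $\mathcal A=\mathrm{End}(\mathcal V)$ and $\mathcal W=\mathrm{Hom}_u(L,\mathcal V)$. Then $\mathcal S=\mathrm{End}(\mathcal W)$ and $\mathcal E=\mathcal W\otimes\mathcal V^*$, which gives the formula. ∎

*Proof of Theorem 2.* Let $\Delta\subset\Gamma_{g,n}$ be the stabilizer of $[x]$, and let $z\in H_2(\Delta)$. Suppose first that $g\geq2$. Let $\mathcal Y$ be the homotopy quotient of $\mathcal X$ by $\Gamma_{g,n}$. The point $[x]$ defines a map $B\Delta\to\mathcal Y$.

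**Step 1: the image of $2z$ in $H_2(\mathcal Y)$ is represented by a family in $\mathcal R$.** The kernel of $\Gamma\to\Gamma_{g,n}$ is the fundamental group of the unit tangent bundle $UT\Sigma_{g,n}$ [FM, §4.2].

The group $H_1(UT\Sigma_{g,n})$ is generated by the fiber and the tangent lifts $\vec a$ of nonseparating simple curves. If $a$ and $b$ meet once, then $\tau_a\vec b=\vec b\pm\vec a$. So each $\vec a$ vanishes in the coinvariants. A pair of pants bounded by three nonseparating curves expresses the fiber as a signed sum of such lifts. Hence the coinvariants are zero.

As $\mathcal X$ is connected, the Serre spectral sequence shows that the image of $z$ lifts to the homotopy quotient of $\mathcal X$ by $\Gamma$. Twice this lift comes from the homotopy quotient of $\mathcal R$, since $\pi_1(PSL_2)=\mathbb Z/2$. Let $y$ be a family representing it.

**Step 2: $\int_B\Omega$, $\deg y^*\mathcal E$ and the $\Lambda_i$ all vanish.** By (7), $\omega$ descends to a closed invariant form on $\mathcal X$. Its class in $H^2(\mathcal Y,\mathbb C)$ vanishes on $B\Delta$. Thus $\int_B\Omega=0$.

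Let $\mathcal N$ be a $\hat\Gamma$-equivariant algebraic line bundle on $\mathcal R$. It has a unique $SL_2$-linearization [KKLV], which commutes with $\hat\Gamma$ by uniqueness. So $\mathcal N^2$ descends equivariantly to $\mathcal X$. The kernel of $\hat\Gamma\to\Gamma_{g,n}$ acts on the descended bundle by invertible functions, which are constant by (G).

The transition functions, taken modulo constants, therefore define a class in
$$H^1(\mathcal Y,\underline{\mathbb C}^\times/\mathbb C^\times)\cong H^1(\mathcal Y,\underline{\mathbb C}/\mathbb C)\cong H^2(\mathcal Y,\mathbb C),$$
where underlining denotes sheaves of continuous functions. This class vanishes on $B\Delta$, where the transition functions are constant. So it vanishes on $y$.

Up to a nonzero factor, its value on $y$ is the increment along $\partial B'$ of the logarithm of the transition function of $\mathcal N$ between $B'$ and $D$. Taking $\mathcal N=\det\mathcal E$ gives $\deg y^*\mathcal E=0$. Taking the line bundles associated with the $B_+^n$-bundle $\mathcal P$ gives $\Lambda_i=0$.

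**Step 3: small genus.** If $g\le1$, then $n\geq1$ and $e_n(z)=0$. So $z$ lifts to the preimage of $\Delta$ in $\Gamma^1_{g,n-1}$. By gluing a punctured annulus, it lifts to the preimage of $\Delta$ in $\Gamma^1_{g,n}$. As before, $2z$ is represented by a family, now in the $G$-orbit of $x$. Step 2 applies with $\mathcal X$ replaced by the point $[x]$ and $\Gamma_{g,n}$ replaced by $\Delta$.

**Step 4: conclusion.** In every genus, Lemma 1.1, Lemma 4.3 and Theorem 4.2 now give
$$\alpha_W(z)^2=\mathrm{ob}(y^*\mathcal S)=\mathrm{ob}(y)=\Bigl(\kappa^{\sigma(z)}\prod_i\theta_i^{e_i(z)}\Bigr)^2 .$$
The number $\alpha_W(z)$ has odd order, because $\dim W$ is odd. The integrality of (9) says that $\sum_ie_i(z)\langle\xi_i,\xi_i\rangle\in\mathbb Z$. Since $j$ is even, $\prod_i\theta_i^{e_i(z)}$ is an $\ell$-th root of unity. Finally, $\kappa$ has odd order. We may therefore remove the squares. ∎
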